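\documentclass[aps,prb,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Exact threshold for complete synchronization and the worst-case sinusoidal drive in a class of mutually-coupled simple nonlinear electronic circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the exact coupling strength above which two mutually-coupled, piecewise-linear series LCR circuits synchronize from all initial states, for every amplitude and frequency of the sinusoidal drive. The threshold is given by one explicit equation in the eigenvalues of the difference system. Its sharpness rests on a new result: the most destabilizing switching law of the difference system is produced exactly by a pure sinusoidal drive. Hence no waveform is harder to synchronize than a sinusoid. We further prove that unsynchronized periodic solutions exist at every coupling strength between the usual eigenvalue bound and the threshold, although the difference system is then stable in every region. For the \emph{Murali-Lakshmanan-Chua} circuit the threshold is $\epsilon\simeq0.068$, against $0.017$ from the eigenvalue bound and $0.11$ from the circle criterion. The same threshold is exact for hierarchical and acyclic networks of any size.
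\end{abstract}

\pacs{05.45.Gg; 05.45.Xt}

\maketitle

\section{INTRODUCTION}

Synchronized chaotic circuits have been studied as carriers of signals since the work of Pecora and Carroll \cite{PC90}. The usual test for synchronization is the \emph{Master Stability Function} (MSF) \cite{PC98}, which describes small deviations from one attractor at one setting of the drive. Among the simplest chaotic circuits are the forced series LCR circuit of Murali \emph{et al.} \cite{MLC} and its version with a \emph{simplified nonlinear element}, due to Arulgnanam \emph{et al.} \cite{Arul}. Sivaganesh \emph{et al.} \cite{SAS} studied mutually-coupled pairs of these circuits and of their parallel counterparts. They solved the difference system with both circuits in the same linear region, and proposed that a stable fixed point of this system in any one region guarantees synchronization. That condition does not involve the drive. This leads to the question of which coupling strengths really do guarantee synchronization for every setting of the drive.

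Rigorous sufficient conditions follow from quadratic Lyapunov functions, as in Wu and Chua \cite{WuChua}, and the best of these corresponds to the circle criterion \cite{Zames,Shorten}. Waitman \emph{et al.} \cite{Waitman} improved on it with piecewise-quadratic functions, and Pogromsky and Matveev \cite{Pogromsky} with conditions that depend on the input. Heath \emph{et al.} \cite{Heath} showed that the multiplier tests designed for periodic inputs cannot be used at all frequencies unless the circle criterion applies. For \emph{arbitrary} inputs, Fromion \emph{et al.} \cite{Fromion} gave necessary and sufficient conditions for the incremental stability of Lur'e systems. The stability of a planar linear system under \emph{arbitrary} switching is decided by a single worst trajectory \cite{Pyat,Boscain,Holcman}, and the formulas of Balde \emph{et al.} \cite{Balde} are the closest earlier work to ours. An arbitrary drive can impose any switching law, since one may prescribe the capacitor voltage and solve for the source. A sinusoid offers only an amplitude and a frequency. For the sinusoidally driven circuits, these results therefore give a sufficient condition but do not say whether it is necessary.

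In the present study we prove that it is necessary, for all values of the circuit parameters with inner slope smaller than outer slope. We construct a sinusoidal drive and a synchronized periodic solution that crosses the break points exactly at the switching times of the worst trajectory. We then show that the resulting condition is a single threshold, that unsynchronized periodic solutions occur below it, and that the worst-case rate of growth or decay is also attained by a sinusoid. In particular, the condition of Ref.~\onlinecite{SAS} is not sufficient, even when stability is required in all the regions. The sufficiency half of our criterion is an application of the known planar theory, for which we include a short proof.

Section~\ref{sec:2} gives the circuit equations and the exact difference system. In Sec.~\ref{sec:3} we obtain the worst solution of the difference system and the sinusoidally driven solution that generates it. Section~\ref{sec:4} contains the synchronization theorem for series circuits, its values for the two nonlinear elements, and its extension to networks. The parallel circuits are treated in Sec.~\ref{sec:5}, and the conclusions are given in Sec.~\ref{sec:6}.

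\section{Circuit Equations}
\label{sec:2}

The normalized state equations of two mutually-coupled series LCR circuits are
\begin{subequations}
\label{eq:pair}
\begin{align}
\dot x_1&=y_1-g(x_1)+\epsilon(x_2-x_1), & \dot y_1&=-\sigma y_1-\beta x_1+F(t),\\
\dot x_2&=y_2-g(x_2)+\epsilon(x_1-x_2), & \dot y_2&=-\sigma y_2-\beta x_2+F(t),
\end{align}
\end{subequations}
where
\begin{equation}
g(x)=bx+\tfrac12(a-b)\left(|x+1|-|x-1|\right).
\end{equation}
We assume $\sigma>0$, $\beta>0$, $\epsilon\ge0$ and $a<b$. The last inequality holds for both the \emph{Chua's diode} and the \emph{simplified nonlinear element}. A \emph{drive} is any locally integrable function $F$. It is \emph{sinusoidal} if $F=f\sin(\omega t+\phi)$, where the phase can be removed by a shift of time. All solutions exist for all times, because $g$ is globally Lipschitz.

Put $z_i=(x_i,y_i)^{\mathsf T}$, $z^*=(x^*,y^*)^{\mathsf T}=z_1-z_2$, and
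\begin{equation}
\kappa=2\epsilon,\qquad A=a+\kappa,\qquad B=b+\kappa .
\end{equation}
The difference system is
\begin{equation}
\dot z^*=J_{k(t)}z^*,\qquad
J_k=\begin{pmatrix}-k&1\\-\beta&-\sigma\end{pmatrix},\qquad
k(t)=\kappa+\frac{g(x_1)-g(x_2)}{x_1-x_2}\in[A,B],
\label{eq:diff}
\end{equation}
with $k=A$, say, when $x_1=x_2$. This equation is exact, including at times when the two circuits occupy different regions. We write
\begin{equation}
c_k=-\operatorname{tr}J_k=\sigma+k,\qquad K_k=\det J_k=\beta+\sigma k .
\end{equation}
The matrices $J_A$ and $J_B$ of the inner and outer regions are both stable, in the sense that all their eigenvalues have negative real part, exactly when
\begin{equation}
\kappa>\kappa_H:=-a-\min(\sigma,\beta/\sigma).
\label{eq:kH}
\end{equation}
We call this the \emph{eigenvalue bound}.

The circuits \emph{synchronize exponentially} under a given drive if there are $C,\nu>0$ such that every solution satisfies
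\begin{equation}
|z^*(t)|\le Ce^{-\nu(t-t_0)}|z^*(t_0)|,\qquad t\ge t_0 .
\label{eq:exp}
\end{equation}

A synchronized solution $z_1=z_2=(x,y)^{\mathsf T}$ solves the equations of one uncoupled circuit. Suppose that it meets $|x|=1$ only at isolated times. If two functions converge uniformly to $x(t)$ on a bounded interval, the secant slope of $g$ between them converges to $g'(x(t))$ almost everywhere. By dominated convergence and Gronwall's inequality, the transition matrix of Eq.~(\ref{eq:diff}) then converges to that of the \emph{transverse equation}
\begin{equation}
\dot z^*=J_{\kappa+g'(x(t))}\,z^* .
\label{eq:trans}
\end{equation}
Thus Eq.~(\ref{eq:trans}) inherits any bound of the form (\ref{eq:exp}). In particular, a synchronized periodic solution of this kind with a transverse Floquet multiplier of modulus at least one rules out exponential synchronization.

\section{Explicit Analytical Solutions}
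\label{sec:3}

\subsection{Difference system}

In this subsection we drop the asterisks and consider $\dot z=J_kz$. Where $x\neq0$, the variable $s=-y/x$ obeys
\begin{equation}
\dot s=P_k(s):=s^2+(k-\sigma)s+\beta ,
\label{eq:ric}
\end{equation}
and $x$ vanishes exactly when $s$ passes from $+\infty$ to $-\infty$. For constant $k$, differentiation gives
\begin{equation}
\frac{d}{dt}\left[x^2P_k(s)\right]=-c_k\,x^2P_k(s),\qquad x^2P_k(s)=y^2-(k-\sigma)xy+\beta x^2 .
\label{eq:q}
\end{equation}
The line $\dot y=0$ is $s=s_1:=\beta/\sigma$, and on it $P_k(s_1)=\beta K_k/\sigma^2$.

\subsubsection{The worst solution}

Let $\kappa_H<\kappa\le-a$, so that $J_A$ is stable and $A\le0$. Define
\begin{equation}
T_A=\int_{-\infty}^{s_1}\frac{ds}{P_A(s)},\qquad
T_B=\int_{s_1}^{\infty}\frac{ds}{P_B(s)},
\label{eq:times}
\end{equation}
with $T_B=\infty$ if $P_B$ has a zero in $(s_1,\infty)$.

The time $T_A$ is always finite. Indeed $P_A>0$ for $s\le0$, and for $0<s\le s_1$ we need $s+\beta/s>\sigma-A$. If $\sigma^2\ge\beta$, then $s+\beta/s\ge\beta/\sigma+\sigma>\sigma-A$ because $K_A>0$. If $\sigma^2<\beta$, then $s+\beta/s>2\sigma>\sigma-A$ because $c_A>0$.

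Both integrals are elementary. Put $p_k=(k-\sigma)/2$. If $J_k$ has complex eigenvalues $-c_k/2\pm i\Omega_k$, where $\Omega_k^2=\beta-p_k^2$, then
\begin{equation}
T_A=\frac1{\Omega_A}\left[\frac\pi2+\arctan\frac{s_1+p_A}{\Omega_A}\right],\qquad
T_B=\frac1{\Omega_B}\left[\frac\pi2-\arctan\frac{s_1+p_B}{\Omega_B}\right].
\label{eq:closed}
\end{equation}
If the eigenvalues are $-c_k/2\pm w_k$ with $w_k\geq0$, the corresponding time, when finite, is $w_k^{-1}\operatorname{artanh}(w_k/|s_1+p_k|)$, understood as a limit at $w_k=0$.

Start from $z=(0,1)^{\mathsf T}$, apply $J_A$ until $s=s_1$, and then apply $J_B$ until $x=0$. By Eq.~(\ref{eq:q}),
\begin{equation}
e^{T_BJ_B}e^{T_AJ_A}\begin{pmatrix}0\\1\end{pmatrix}=-\mu\begin{pmatrix}0\\1\end{pmatrix},\qquad
\mu(\kappa)=\sqrt{\frac{K_B}{K_A}}\;\exp\!\left(-\frac{c_AT_A+c_BT_B}{2}\right).
\label{eq:mu}
\end{equation}
We put $\mu=0$ when $T_B=\infty$. Since $T_B\to\infty$ as $P_B$ acquires a zero, $\mu$ is continuous. This solution is the worst trajectory of Refs.~\onlinecite{Boscain,Holcman,Balde}, and the following proposition is a special case of their results.

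\begin{proposition}
\label{prop:stable}
Suppose that $\kappa>-a$, or that $\kappa_H<\kappa\le-a$ and $\mu(\kappa)<1$. Then there are $C,\nu>0$ such that the bound (\ref{eq:exp}) holds for $\dot z=J_{k(t)}z$, for every measurable $k(t)\in[A,B]$.
\end{proposition}

\begin{proof}
The function $V=\beta x^2+y^2$ satisfies
\begin{equation}
\dot V=-2\beta kx^2-2\sigma y^2,
\label{eq:V}
\end{equation}
which settles the case $A>0$.

Let $A\le0$. If $T_B=\infty$, increase $B$ to just beyond the value at which $T_B$ becomes finite. Then $\mu$ is still less than one, so we may assume $T_B<\infty$. Following the method of piecewise first integrals \cite{Holcman}, define
\begin{equation}
H=\begin{cases}
\displaystyle\tfrac12\ln\left[x^2P_A(s)\right]+\frac{c_A}{2}\int_{-\infty}^{s}\frac{dr}{P_A(r)}, & s\le s_1,\\[3mm]
\displaystyle\tfrac12\ln\left[x^2P_B(s)\right]-\frac{c_B}{2}\int_{s}^{\infty}\frac{dr}{P_B(r)}-\ln\mu, & s\ge s_1 .
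\end{cases}
\end{equation}
By Eq.~(\ref{eq:mu}) the two expressions agree at $s_1$, and $H-\ln|z|$ is bounded. In the two sectors we have, respectively,
\begin{equation}
\dot H=-(k-A)\frac{\beta-\sigma s}{P_A(s)}\le0,\qquad
\dot H=-(B-k)\frac{\sigma s-\beta}{P_B(s)}\le0 .
\end{equation}
The lines $s=s_1$ and $x=0$ are crossed transversally, in the direction of increasing $s$. At $x=0$ the value of $H$ jumps from $\ln|y|-\ln\mu$ down to $\ln|y|$. Hence $H$ never increases, and $|z(t)|\le C|z(t_0)|$.

Finally, $e^{\nu t}z$ solves the same system with $(\sigma,k)$ replaced by $(\sigma-\nu,k-\nu)$. For small $\nu>0$ the two times remain finite and $\mu$ remains less than one. The same argument then bounds $e^{\nu t}z$.
\end{proof}

\subsubsection{The threshold}

At $\kappa=-a$, Eq.~(\ref{eq:V}) shows that $\mu<1$. The multiplier is not a monotone function of $\kappa$ in general. However, we prove in the Appendix that $d\mu/d\kappa<0$ wherever $\mu\ge1$. The equation $\mu=1$, that is,
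\begin{equation}
\boxed{\;\ln\frac{K_B}{K_A}=c_AT_A+c_BT_B\;}
\label{eq:threshold}
\end{equation}
therefore has at most one root in $(\kappa_H,-a)$. We denote this root by $\kappa_*$, and set $\kappa_*=\kappa_H$ if there is none. Then
\begin{equation}
\mu>1\ \text{ for }\ \kappa_H<\kappa<\kappa_*,\qquad
\mu<1\ \text{ for }\ \kappa_*<\kappa\le-a .
\label{eq:sides}
\end{equation}

\subsection{Sinusoidally driven circuit}

We now construct a solution of one circuit that stays for a time $T_A$ in the inner region and for a prescribed time $\tau\le T_B$ in an outer region. The times $T_A$ and $T_B$ are computed from the shifted slopes $A,B$, whereas the synchronized circuit moves with the slopes $a,b$. The main difficulty is to exclude additional crossings of the break points.

Throughout this subsection $\kappa\ge0$, $\kappa_H<\kappa\le-a$ and $T_B<\infty$. Fix $0<\tau\le T_B$ and put
\begin{equation}
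T=T_A+\tau,\qquad\omega=\pi/T .
\end{equation}
Let $k_\tau(t)$ be the $T$-periodic function equal to $a$ on $(0,T_A)$ and to $b$ on $(T_A,T)$. We call a function \emph{antiperiodic} if it changes sign under $t\mapsto t+T$.

\subsubsection{The inner and outer regions}

We first compare the slopes $a,b$ with $A,B$.

\emph{Inner region.} We claim that the solution of $\dot z=J_az$ with $z(0)=(0,1)^{\mathsf T}$ satisfies
\begin{equation}
x>0\quad\text{and}\quad s\le s_1\qquad\text{for }0<t\le T_A .
\label{eq:inner}
\end{equation}
This is clear if $P_a$ has a zero in $(-\infty,s_1]$, since $s$ cannot pass that zero. Otherwise $P_k>0$ on this half-line for all $k\in[a,A]$, and
\begin{equation}
\frac{d}{dk}\int_{-\infty}^{s_1}\frac{ds}{P_k}=-\int_{-\infty}^{s_1}\frac{s\,ds}{P_k^2}.
\end{equation}
Put $\alpha=\sigma-k$. Since $k\le0$, we have $0<\beta/\alpha\le s_1$. Substitute $s=-r$ on $(-\infty,0)$ and $s=\beta r/(\beta+\alpha r)$ on $(0,\beta/\alpha)$. This gives
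\begin{equation}
\int_{-\infty}^{s_1}\frac{s\,ds}{P_k^2}\ge\int_{-\infty}^{\beta/\alpha}\frac{s\,ds}{P_k^2}
=\int_0^\infty\frac{-r+r(1+\alpha r/\beta)}{(r^2+\alpha r+\beta)^2}\,dr>0 .
\end{equation}
Lowering $k$ from $A$ to $a$ thus lengthens the time needed to reach $s_1$, which proves Eq.~(\ref{eq:inner}).

\emph{Outer regions.} For $s\ge s_1$ we have $P_b\le P_B$, so $s$ needs a time at least $T_B$ to go from $s_1$ to $+\infty$. Hence a solution of $\dot z=J_bz$ that starts with $x>0$ and $s\le s_1$, or at $(0,1)^{\mathsf T}$, satisfies
\begin{equation}
x>0\qquad\text{for }0<t<T_B .
\label{eq:outer}
\end{equation}

\begin{lemma}
\label{lem:positive}
For every $t_0\in(-\tau,0)$, the system $\dot z=J_{k_\tau(t)}z$ has a solution whose first component is positive on $[t_0,t_0+T]$.
\end{lemma}

\begin{proof}
For $0\le\theta<\tau$, consider the solution with $z(-\theta)=(0,1)^{\mathsf T}$. Its first component at time $T-\theta$ is
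\begin{equation}
E(\theta)=\left[e^{(\tau-\theta)J_b}e^{T_AJ_a}e^{\theta J_b}\right]_{12}.
\end{equation}
For $\theta=0$, Eqs.~(\ref{eq:inner}) and (\ref{eq:outer}) give $x>0$ on $(0,T)$, so $E(0)\ge0$.

By the Cayley--Hamilton theorem, $e^{T_AJ_a}=\gamma_0I+\gamma J_a$, where $\gamma=[e^{T_AJ_a}]_{12}>0$ by Eq.~(\ref{eq:inner}). Also $J_a=J_b+(b-a)\operatorname{diag}(1,0)$. The part $\gamma_0I+\gamma J_b$ commutes with $e^{\theta J_b}$, and therefore
\begin{equation}
E(\theta)=E(0)+(b-a)\,\gamma\left[e^{(\tau-\theta)J_b}\right]_{11}\left[e^{\theta J_b}\right]_{12}.
\end{equation}
For $0<\theta<\tau$ both matrix elements are positive by Eq.~(\ref{eq:outer}). Thus $E(\theta)>0$.

Write $z=|z|(\sin\vartheta,\cos\vartheta)^{\mathsf T}$ with $\vartheta=0$ initially. The final angle depends continuously on $\theta$. It lies in $(0,\pi]$ for $\theta=0$ and has positive sine for $0<\theta<\tau$, so it then lies in $(0,\pi)$. Since $\dot\vartheta=1$ at every multiple of $\pi$, it follows that $x>0$ on $(-\theta,T-\theta]$. Adding a small positive multiple of the solution with $z(-\theta)=(1,0)^{\mathsf T}$ makes $x$ positive on the closed interval.
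\end{proof}

\subsubsection{Counting zeros}

Consider the forced linear system
\begin{equation}
\dot v=u-k_\tau(t)v,\qquad \dot u=-\sigma u-\beta v+h(t),\qquad h=h_1\cos\omega t+h_2\sin\omega t .
\label{eq:vu}
\end{equation}
At a zero of $v$ we have $\dot v=u$. We count the zero twice if $u$ also vanishes there. The next lemma is an instance of the classical Rolle argument for disconjugate equations \cite{Coppel}.

\begin{lemma}
\label{lem:zeros}
Let $t_0\in(-\tau,0)$. If $v$ has at least four zeros in $[t_0,t_0+T]$, then $v$, $u$ and $h$ vanish identically. If $h\equiv0$, two distinct zeros suffice for this conclusion.
\end{lemma}

\begin{proof}
Let $(\varphi,\psi)^{\mathsf T}$ be the solution given by Lemma~\ref{lem:positive}. Put $W=u\varphi-v\psi$ and $\rho(t)=\exp\int_{t_0}^t(\sigma+k_\tau)\,dt'$. Direct differentiation gives
\begin{equation}
\frac{d}{dt}\frac v\varphi=\frac W{\varphi^2},\qquad \frac d{dt}(\rho W)=\rho\,\varphi\,h .
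\end{equation}
The right-hand sides are continuous, so Rolle's theorem applies. The function $W$ vanishes between consecutive zeros of $v$ and at each double zero. Four zeros of $v$ therefore give three distinct zeros of $W$, and hence two distinct zeros of $h$ in the open interval $(t_0,t_0+T)$. The zeros of a nonzero sinusoid of frequency $\pi/T$ are a distance $T$ apart, so $h\equiv0$.

When $h\equiv0$, the product $\rho W$ is constant. Two distinct zeros of $v$ force this constant to be zero. Then $v/\varphi$ is constant, so $v\equiv0$ and $u\equiv0$.
\end{proof}

\subsubsection{The periodic solution}

With $Z=(v,u,h,\dot h/\omega)^{\mathsf T}$, the solution of Eq.~(\ref{eq:vu}) is
\begin{equation}
Z(t)=\begin{cases}e^{tM_a}Z(0),&0\le t\le T_A,\\ e^{(t-T_A)M_b}e^{T_AM_a}Z(0),&T_A\le t\le T,\end{cases}
\qquad
M_k=\begin{pmatrix}-k&1&0&0\\-\beta&-\sigma&1&0\\0&0&0&\omega\\0&0&-\omega&0\end{pmatrix}.
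\end{equation}
We impose four linear equations on the four components of $Z(0)$:
\begin{equation}
v(T)=-v(0),\qquad u(T)=-u(0),\qquad\int_{T_A}^Tv\,dt=0,\qquad\int_0^{T_A}v\,dt=2 .
\label{eq:four}
\end{equation}

\begin{proposition}
\label{prop:orbit}
Equations (\ref{eq:four}) have a unique solution, which depends continuously on $\tau\in(0,T_B]$. Put
\begin{equation}
\big(x,y,F_\tau\big)(t)=-\frac12\int_t^{t+T}(v,u,h)\,dt' .
\label{eq:primitive}
\end{equation}
Then $F_\tau$ is a sinusoid of frequency $\omega$ and amplitude $f=\omega^{-1}(h_1^2+h_2^2)^{1/2}>0$. The pair $(x,y)$ is an antiperiodic solution of the uncoupled circuit with this drive, and
\begin{equation}
|x|<1\ \text{ on }(0,T_A),\qquad x>1\ \text{ on }(T_A,T).
\label{eq:itinerary}
\end{equation}
\end{proposition}

\begin{proof}
Take any $Z(0)\ne0$ that satisfies the first three equations. Then $v$ and $u$ are antiperiodic. The third equation gives a zero $t_1\in(T_A,T)$ of $v$. The point $t_0=t_1-T\in(-\tau,0)$ is also a zero, and $h\not\equiv0$ by Lemma~\ref{lem:zeros}.

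If $u(t_0)=0$, both $t_0$ and $t_1$ are double zeros, contrary to Lemma~\ref{lem:zeros}. Hence $\dot v(t_1)=-\dot v(t_0)\ne0$, and $v$ has the same sign just inside the two ends of $[t_0,t_1]$. An interior zero would then be double or be accompanied by another one, which again makes four zeros. Thus $v$ has no zero in $(t_0,t_1)$.

This interval contains $[0,T_A]$, so $\int_0^{T_A}v\,dt\ne0$. The matrix of the system (\ref{eq:four}) is therefore nonsingular, which gives existence, uniqueness and continuity in $\tau$.

For the solution of Eqs.~(\ref{eq:four}), $v$ is positive on $(t_0,t_1)$ and negative on $(t_1,t_1+T)$. The functions (\ref{eq:primitive}) are the antiperiodic primitives of $v,u,h$. They satisfy $x(0)=-1$ and $x(T_A)=x(T)=1$. As $x$ increases strictly on $[0,t_1]$ and decreases strictly on $[t_1,T]$, Eq.~(\ref{eq:itinerary}) follows. Hence $g'(x(t))=k_\tau(t)$ except at isolated times.

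By Eq.~(\ref{eq:vu}), the continuous functions $\dot x-y+g(x)$ and $\dot y+\sigma y+\beta x-F_\tau$ now have zero derivative except at isolated times. Since $g$ is odd, both are antiperiodic, and so both vanish.
\end{proof}

\section{Mutually-coupled series LCR circuits: Synchronization threshold}
\label{sec:4}

\subsection{Necessary and sufficient condition}

\begin{theorem}
Let $\sigma,\beta>0$, $a<b$ and $\kappa=2\epsilon\ge0$. The following statements about Eqs.~(\ref{eq:pair}) are equivalent.
\begin{enumerate}
\item[(i)] $\kappa>\kappa_*$.
\item[(ii)] The circuits synchronize exponentially under every drive, with $C$ and $\nu$ independent of the drive.
\item[(iii)] The circuits synchronize exponentially under $f\sin\omega t$, for every $f>0$ and $\omega>0$.
\end{enumerate}
Moreover, for every $\kappa$ with $\kappa_H<\kappa<\kappa_*$ there is a sinusoidal drive with $f>0$ under which Eqs.~(\ref{eq:pair}) have a periodic solution with $z_1(t)\ne z_2(t)$ for all $t$. For $\kappa\le\kappa_H$ there are solutions that do not synchronize already at $f=0$.
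\end{theorem}

\begin{proof}
\emph{Above the threshold.} Statement (i) implies (ii) by Eq.~(\ref{eq:diff}), Eq.~(\ref{eq:sides}) and Proposition~\ref{prop:stable}. Clearly (ii) implies (iii).

\emph{At or below the eigenvalue bound.} Let $\kappa\le\kappa_H$, and choose $\omega$ so that $i\omega$ is not an eigenvalue of $J_a$. For small $f>0$ the linear periodic response stays in $|x|<1$. Its transverse equation is $\dot z^*=J_Az^*$, and $J_A$ is not stable, so (iii) fails.

For $f=0$ the plane $z_2=-z_1$ is invariant. The flow on it is Lipschitz and is given by $J_A$ near the origin. An orbit that tends to the origin must eventually lie in the stable subspace of $J_A$, whose dimension is at most one. Such orbits fill a set of zero area, so almost every orbit in this plane fails to synchronize.

\emph{Between the eigenvalue bound and the threshold.} Let $\kappa_H<\kappa\le\kappa_*$, so that $\mu\ge1$ and $T_B<\infty$. Denote the solution of Proposition~\ref{prop:orbit} by $z_\tau(t)$. Its transverse transition matrix over $[0,T]$ is
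\begin{equation}
\Phi(\tau)=e^{\tau J_B}e^{T_AJ_A}.
\end{equation}
By Eq.~(\ref{eq:mu}), $\Phi(T_B)$ has the eigenvalue $-\mu$. Under the drive $F_{T_B}$, of frequency
\begin{equation}
\omega=\frac{\pi}{T_A+T_B},
\label{eq:omega}
\end{equation}
the synchronized solution therefore has the transverse Floquet multiplier $\mu^2\ge1$, and (iii) fails. This completes the proof of the equivalence.

\emph{Unsynchronized periodic solutions.} Let $\kappa_H<\kappa<\kappa_*$. We use Krasnosel'skii's change-of-index argument \cite{Kras}, treating the two Fourier coefficients of the drive as unknowns.

Since $0<\det\Phi(T_B)<1<\mu$, the second eigenvalue of $\Phi(T_B)$ lies in $(-1,0)$. Hence $\det[I+\Phi(T_B)]<0$. On the other hand, $\Phi(0)$ has spectral radius less than one. We can thus fix $\tau_0\in(0,T_B)$ with $\det[I+\Phi(\tau_0)]>0$.

For $\tau\in[\tau_0,T_B]$ put $t_0=-\tau/2$. Given $\delta,q\in\mathbb R^2$, solve Eqs.~(\ref{eq:pair}) with
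\begin{equation}
z_1(t_0)=z_\tau(t_0),\qquad z^*(t_0)=\delta,\qquad F=F_\tau+q_1\cos\omega t+q_2\sin\omega t,
\end{equation}
where $\omega=\pi/T$ as before. Define
\begin{equation}
\Psi_\tau(\delta,q)=\big(z^*(t_0+T)+z^*(t_0),\ z_1(t_0+T)+z_1(t_0)\big).
\end{equation}
This map is continuous in $(\tau,\delta,q)$, and each of its zeros gives an antiperiodic solution.

Both $z^*$ and $z_1-z_\tau$ satisfy linear equations whose coefficients are secant slopes of $g$. Consequently
\begin{equation}
\Psi_\tau(\delta,q)=\begin{pmatrix}I+\widetilde\Phi&0\\R&N\end{pmatrix}\begin{pmatrix}\delta\\q\end{pmatrix},
\end{equation}
where the $2\times2$ blocks depend on $(\tau,\delta,q)$. By the convergence of secant slopes noted in Sec.~\ref{sec:2}, the blocks are jointly continuous at each point $(\tau,0,0)$.

At such a point $\widetilde\Phi$ is conjugate to $\Phi(\tau)$. Also $Nq$ is the value at $t_0+T$ of the solution of Eq.~(\ref{eq:vu}) with $(h_1,h_2)=q$ and zero data at $t_0$. If $Nq=0$, this solution has two double zeros, and $q=0$ by Lemma~\ref{lem:zeros}. Thus $\det N(\tau,0,0)$ never vanishes and has constant sign.

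By compactness there is a closed ball about $(\delta,q)=(0,0)$ on which $N$ is invertible and $F\not\equiv0$, for all $\tau\in[\tau_0,T_B]$. Suppose that the origin were the only zero of $\Psi_\tau$ in this ball for every $\tau$. Then the Brouwer degree would be independent of $\tau$. At the two ends of the interval, however, the degree equals the sign of $\det[I+\Phi(\tau)]\det N$, and these signs are opposite.

Some $\Psi_\tau$ therefore has another zero in the ball. This zero has $\delta\ne0$, since $\delta=0$ would give $Nq=0$ and hence $q=0$. The corresponding solution has period $2T$, and $z^*$ never vanishes by Eq.~(\ref{eq:diff}).
\end{proof}

The case $\epsilon=0$ is included. If $\kappa_*<0$, a single circuit forgets its initial state under every drive. If $\kappa_H<0<\kappa_*$, some sinusoid gives it two distinct periodic responses.

The construction also identifies the worst-case rate. Let $\Lambda$ be the infimum of the real numbers $\lambda$ for which $|z^*(t)|\le C_\lambda e^{\lambda(t-t_0)}|z^*(t_0)|$ holds for all drives, all solutions and all $t\ge t_0$.

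\begin{corollary}
If $\Lambda>-\sigma$, some sinusoidal drive has a synchronized periodic solution whose largest transverse Floquet exponent equals $\Lambda$.
\end{corollary}

\begin{proof}
Replace $(\sigma,a,b)$ by $(\sigma+\Lambda,a+\Lambda,b+\Lambda)$, which subtracts $\Lambda I$ from each matrix $J_k$. By the definition of $\Lambda$, Proposition~\ref{prop:stable} cannot apply to the shifted parameters.

If $J_A-\Lambda I$ is not stable, the response to a weak nonresonant sinusoid has transverse exponent at least $\Lambda$. Otherwise the shifted parameters have $\mu\ge1$, and we take their times $T_A$ and $T_B$. The conclusion of Lemma~\ref{lem:positive} is unaffected by the shift, which only multiplies solutions by an exponential. Lemma~\ref{lem:zeros} and Proposition~\ref{prop:orbit} use nothing about the two times beyond this conclusion. So the original circuit has a sinusoidally driven solution with these residence times, and its transverse transition matrix over $[0,T]$ has the eigenvalue $-\mu e^{\Lambda T}$.

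In both cases the exponent is at least $\Lambda$. It cannot be larger, because Eq.~(\ref{eq:trans}) inherits the bounds that define $\Lambda$.
\end{proof}

\subsection{\emph{Murali-Lakshmanan-Chua} circuits}

The parameters used in Ref.~\onlinecite{SAS} are $\beta=1$, $\sigma=1.015$, $a=-1.02$ and $b=-0.55$. Table~\ref{tab:1} lists the two sides of Eq.~(\ref{eq:threshold}), evaluated from the closed forms. Their order changes between the first two rows. Since the root is unique, the threshold $\epsilon_*=\kappa_*/2$ satisfies
\begin{equation}
0.0675<\epsilon_*<0.0680 .
\end{equation}
At the threshold, the critical frequency (\ref{eq:omega}) is $\omega\simeq0.44$.

The eigenvalue bound is $\epsilon>0.0174$. For every $\epsilon$ between this value and $\epsilon_*$, the origin of the difference system is stable in all three regions, and yet some sinusoidal drive sustains an unsynchronized periodic state. The MSF value $\epsilon\simeq0.04$ reported in Ref.~\onlinecite{SAS} for $f=0.14$ and $\omega=0.72$ lies in this interval. It therefore does not remain valid for all settings of the drive.

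\begin{table}[h]
\caption{The two sides of Eq.~(\ref{eq:threshold}) near the threshold.}
\label{tab:1}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Nonlinear element&$\epsilon$&$T_A$&$T_B$&$\ln(K_B/K_A)$&$c_AT_A+c_BT_B$\\
\hline
Chua's diode&0.0675&5.390&1.719&1.7386&1.7323\\
&0.0680&5.368&1.717&1.7305&1.7353\\
Simplified element&0.200&3.797&0.3586&3.2540&3.2408\\
&0.202&3.774&0.3585&3.2388&3.2507
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Forced series LCR circuits with \emph{simplified nonlinear element}}

Here $\beta=\sigma=0.9865$, $a=-1.148$ and $b=5.125$. Table~\ref{tab:1} gives
\begin{equation}
0.200<\epsilon_*<0.202,
\end{equation}
with critical frequency $\omega\simeq0.76$.

Table~\ref{tab:2} compares the criteria for both elements. For the stable pair $J_A,J_B$, a common quadratic Lyapunov function exists exactly when \cite{Shorten,Balde}
\begin{equation}
\operatorname{tr}(J_AJ_B)=AB+\sigma^2-2\beta>-2\sqrt{K_AK_B}.
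\end{equation}
This is the circle criterion for the present system. For both elements it demands over $60\%$ more coupling than is necessary.

\begin{table}[h]
\caption{Values of $\epsilon$ required by the different criteria.}
\label{tab:2}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Nonlinear element&Eigenvalue bound&Exact threshold&Circle criterion&Passivity, $A>0$\\
&(not sufficient)&&(not necessary)&(not necessary)\\
\hline
Chua's diode&0.017&0.068&0.11&0.51\\
Simplified element&0.081&0.201&0.34&0.574
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Networks of series circuits}

Consider $n\ge2$ circuits with a common drive,
\begin{equation}
\dot x_i=y_i-g(x_i)-\epsilon(Lx)_i,\qquad\dot y_i=-\sigma y_i-\beta x_i+F(t),\qquad (Lx)_i=\sum_lw_{il}(x_i-x_l),
\end{equation}
where $w_{il}\ge0$. Exponential synchronization now means that Eq.~(\ref{eq:exp}) holds with $|z^*|$ replaced by $\max_{i,j}|z_i-z_j|$.

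Call a connected undirected network \emph{hierarchical} if its nodes can be split into two groups with the same weight, possibly zero, on every pair between the groups, and each group can be split in the same way down to single nodes. Complete graphs, stars, complete multipartite graphs and all other connected cographs are examples. Call a directed network \emph{acyclic} if node $i$ receives input only from nodes $l<i$, with total weight $d_i>0$ for $i\ge2$. The drive-response pair is the case $n=2$. In either case, and for any connected undirected network, let $\lambda_2$ be the smallest nonzero eigenvalue of $L$.

\begin{corollary}
On every connected undirected or acyclic network, exponential synchronization under all sinusoidal drives requires $\epsilon\lambda_2>\kappa_*$. On hierarchical and acyclic networks this condition is also sufficient, for all drives.
\end{corollary}

\begin{proof}
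Linearize about a synchronized solution. Along an eigenvector of $L$ for $\lambda_2$, which is not a constant vector, we obtain Eq.~(\ref{eq:trans}) with $\kappa=\epsilon\lambda_2$. If $\kappa\le\kappa_*$, the proof of the Theorem supplies a sinusoidal drive with a multiplier of modulus at least one. This proves necessity.

In a hierarchical network, let a group $G$ be split into $G_1$ and $G_2$ with cross weight $w$. Each node $l\notin G$ is joined to all nodes of $G$ with a single weight $w_l$. For $i\in G_1$ and $j\in G_2$,
\begin{equation}
(Lx)_i-(Lx)_j=\lambda_G(x_i-x_j)+r_{ij},\qquad\lambda_G=w|G|+\sum_{l\notin G}w_l,
\end{equation}
where $r_{ij}$ is a linear combination of differences within $G_1$ or within $G_2$. The vector $\mathbf 1_{G_1}/|G_1|-\mathbf 1_{G_2}/|G_2|$ is an eigenvector of $L$ with eigenvalue $\lambda_G$ (compare Ref.~\onlinecite{Merris}), so $\lambda_G\ge\lambda_2$.

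Thus $z_i-z_j$ satisfies Eq.~(\ref{eq:diff}) with $\kappa=\epsilon\lambda_G>\kappa_*$, forced by differences inside smaller groups. Proposition~\ref{prop:stable}, variation of constants and induction on $|G|$ give exponential decay, with a possibly smaller $\nu$.

In an acyclic network the nonzero eigenvalues of $L$ are the $d_i$, and
\begin{equation}
(Lx)_i-(Lx)_1=d_i(x_i-x_1)-\sum_{l<i}w_{il}(x_l-x_1).
\end{equation}
The same argument applies by induction on $i$.
\end{proof}

\section{Mutually-coupled parallel LCR circuits}
\label{sec:5}

For completeness we record the corresponding condition for the parallel circuits of Ref.~\onlinecite{SAS}. It follows from the classical passivity argument \cite{WuChua} and requires none of the above construction. The difference system is
\begin{equation}
\dot x^*=-[1+k(t)]x^*-y^*,\qquad\dot y^*=\beta x^*,\qquad k(t)\in[A,B].
\end{equation}
If $1+A>0$, then for small $\eta>0$ the positive definite form $\beta x^{*2}+y^{*2}+\eta x^*y^*$ has derivative
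\begin{equation}
-2\beta(1+k)x^{*2}+\eta\left[\beta x^{*2}-(1+k)x^*y^*-y^{*2}\right],
\end{equation}
which is negative definite uniformly in $k\in[A,B]$. If $1+A\le0$, the response to a weak nonresonant sinusoid stays in the inner region, where the difference system is not stable.

The exact condition is therefore $1+a+2\epsilon>0$. It gives $\epsilon>0.0605$ for the \emph{Variant of Murali-Lakshmanan-Chua} circuit ($a=-1.121$) and $\epsilon>0.074$ for the \emph{simplified nonlinear element}. For parallel circuits, the eigenvalue test is thus correct provided that it is applied in the inner region.

\section{Summary and Conclusions}
\label{sec:6}

We have obtained a necessary and sufficient condition for two mutually-coupled series LCR circuits to synchronize exponentially from all initial states and for all sinusoidal drives. The condition is $2\epsilon>\kappa_*$, with $\kappa_*$ determined by Eqs.~(\ref{eq:kH}) and (\ref{eq:threshold}). The same coupling suffices for every other waveform, because the worst switching law of the difference system is generated by a sinusoid, whose frequency and amplitude follow from Eq.~(\ref{eq:omega}) and the linear system (\ref{eq:four}). Between the eigenvalue bound and $\kappa_*$, the circuits have unsynchronized periodic solutions under a suitable sinusoid.

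The threshold concerns the whole family of drives, and a particular drive may synchronize the circuits at weaker coupling. At $2\epsilon=\kappa_*$ we have shown only that exponential synchronization fails. For networks, $\epsilon\lambda_2>\kappa_*$ has been proved necessary on every connected undirected graph and sufficient on hierarchical and acyclic ones. Whether it is sufficient on other graphs, such as long rings, remains open.

\appendix*
\section{Uniqueness of the threshold}

We show that $d\mu/d\kappa<0$ whenever $\kappa_H<\kappa\le-a$ and $\mu\ge1$. Substituting $s=s_1(1+\xi)$ gives $P_k=\beta Q_k(\xi)/\sigma^2$, where
\begin{equation}
Q_k(\xi)=\beta\xi^2+m_k\xi+K_k,\qquad m_k=K_k+\beta-\sigma^2 .
\end{equation}
For $\xi\ge0$ define the positive functions $r_A(\xi)=1/Q_A(-\xi)$ and $r_B(\xi)=1/Q_B(\xi)$. Integrals over $\xi$ run from $0$ to $\infty$. Then $T_A=\sigma\int r_A\,d\xi$ and $T_B=\sigma\int r_B\,d\xi$.

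Differentiating Eq.~(\ref{eq:mu}) and using $(s/P_k)'=(\beta-s^2)/P_k^2$, we obtain
\begin{equation}
\frac{d\ln\mu}{d\kappa}=-\int_{-\infty}^{s_1}\frac{\beta-\sigma s}{P_A^2}\,ds+\int_{s_1}^\infty\frac{\sigma s-\beta}{P_B^2}\,ds
=-\sigma^3\int\xi\,(r_A^2-r_B^2)\,d\xi .
\label{eq:deriv}
\end{equation}
Integrating the derivative of $\ln[Q_A(-\xi)/Q_B(\xi)]$ gives
\begin{equation}
\ln\frac{K_B}{K_A}=\int\left[(2\beta\xi-m_A)r_A-(2\beta\xi+m_B)r_B\right]d\xi .
\end{equation}
Since $m_k+\sigma c_k=2K_k$, it follows that
\begin{equation}
\ln\mu=\beta\int\xi\,(r_A-r_B)\,d\xi-K_A\int r_A\,d\xi-K_B\int r_B\,d\xi .
\end{equation}
The assumption $\mu\ge1$ therefore implies
\begin{equation}
\int\xi\,(r_A-r_B)\,d\xi>0 .
\label{eq:first}
\end{equation}
We must show that the last integral in Eq.~(\ref{eq:deriv}) is positive too. Note that
\begin{equation}
r_A-r_B=\left[(m_A+m_B)\xi+K_B-K_A\right]r_Ar_B .
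\end{equation}
If $m_A+m_B\ge0$, then $r_A>r_B$ everywhere and we are done. This case already covers both circuits of Sec.~\ref{sec:4}.

Otherwise $r_A-r_B$ is a positive constant times $(\xi_0-\xi)r_Ar_B$, where $\xi_0=(K_B-K_A)/|m_A+m_B|$. As $m_A<m_B$, we have $m_A<0$, so $r_A$ is decreasing. There are two cases.

\emph{Case 1: $2\beta\xi_0+m_B\ge0$.} Both functions decrease on $[\xi_0,\infty)$, so $r_A+r_B\le2r_A(\xi_0)$ there. The sum
\begin{equation}
\frac1{r_A}+\frac1{r_B}=2\beta\xi^2+(m_B-m_A)\xi+K_A+K_B
\end{equation}
is increasing. Hence on $[0,\xi_0]$ we have $r_A+r_B\ge4/(r_A^{-1}+r_B^{-1})\ge2r_A(\xi_0)$. Thus $(r_A-r_B)[r_A+r_B-2r_A(\xi_0)]\ge0$ everywhere, and
\begin{equation}
\int\xi\,(r_A^2-r_B^2)\,d\xi\ge2r_A(\xi_0)\int\xi\,(r_A-r_B)\,d\xi>0 .
\end{equation}

\emph{Case 2: $2\beta\xi_0+m_B<0$.} We show that this contradicts Eq.~(\ref{eq:first}). Here $m_B<0$, and the positivity of $Q_B$ on $[0,\infty)$ gives $m_B^2<4\beta K_B$. Hence $\beta\xi_0^2<K_B$. Also $\beta\xi_0<|m_A|$.

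Let $\ell>1$. The function $1/(\xi r_B)=\beta\xi+m_B+K_B/\xi$ is smaller at $\ell\xi_0$ than at $\xi_0/\ell$, the difference being $(\ell-\ell^{-1})(\beta\xi_0-K_B/\xi_0)<0$. Further,
\begin{equation}
\ell^3Q_A(-\xi_0/\ell)-Q_A(-\ell\xi_0)=\xi_0(\ell^2-\ell)(|m_A|-\beta\xi_0)+K_A(\ell^3-1)>0 .
\end{equation}
The function $Y=\xi r_Ar_B$ therefore satisfies $Y(\ell\xi_0)>\ell^{-3}Y(\xi_0/\ell)$. Splitting the integral at $\xi_0$, we find
\begin{equation}
\int(\xi_0-\xi)Y\,d\xi=\xi_0^2\int_1^\infty(\ell-1)\left[\ell^{-3}Y(\xi_0/\ell)-Y(\ell\xi_0)\right]d\ell<0,
\end{equation}
which contradicts Eq.~(\ref{eq:first}). This completes the proof.

\end{document}
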